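\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\title{A Blowup Criterion in Terms of the Density Alone for the 2D Compressible Navier-Stokes System without Heat Conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a viscous ideal gas with viscous heating and zero heat conductivity, in the plane with far field vacuum or on the two-dimensional torus. The known criteria for continuing a strong solution with bounded density also require control of the maximum of the pressure or of the temperature. We remove this requirement when the adiabatic exponent and the viscosities satisfy $1<\gamma\le4$ and $-\frac23\mu\le\lambda\le(12\gamma-14)\mu$: a strong solution with arbitrarily large data exists as long as its density is bounded from above. We first show, for all physical coefficients, that the energy cannot concentrate while the density is bounded. We then exclude blowup by means of an inequality for the Beurling transform of nonnegative functions and an estimate of the Fisher information of the pressure.
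\end{abstract}

\textbf{Keywords}: compressible Navier-Stokes system; zero heat conduction; blowup criterion; Beurling transform; vacuum

\section{Introduction}
Let $\Omega$ be $\R^2$ or $\T^2=\R^2/\mathbb Z^2$. A viscous ideal gas in $\Omega$ which does not conduct heat is described by
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\na P=\mu\Delta u+(\mu+\lambda)\na\dv u,\\
P_t+u\cdot\na P+\gamma P\dv u=(\gamma-1)Q,\qquad Q\triangleq2\mu|\mathfrak D(u)|^2+\lambda(\dv u)^2 .
\end{cases}
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $u=(u_1,u_2)$ and the pressure $P\ge0$, and $\mathfrak D(u)$ is the symmetric part of $\na u$. Where $\rho>0$, the last equation is the usual equation for the temperature $\theta=P/(R\rho)$, with heat capacity $c_v=R/(\gamma-1)$. The coefficients are constants with
\begin{equation}\label{phys}
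\gamma>1,\qquad \mu>0,\qquad \mu+\lambda\ge0 .
\end{equation}
We prescribe
\begin{equation}\label{data}
(\rho,\rho u,P)(x,0)=(\rho_0,\rho_0u_0,P_0)(x),\qquad \rho_0\not\equiv0 .
\end{equation}
When $\Omega=\R^2$, the far field is vacuum, in the sense of Definition \ref{def} below.

Local strong solutions with vacuum were constructed by Cho-Kim \cite{CK} and, for \eqref{ns} in the plane, by Liang-Shi \cite{LS}. In one dimension, Li \cite{Li} proved that \eqref{ns} is globally well posed for large data. In higher dimensions, Xin \cite{Xin} and Xin-Yan \cite{XY} showed that classical solutions of the temperature formulation break down for certain data with vacuum. Their arguments do not identify the quantity which becomes singular.

Nash \cite{Nash} suggested that a compressible flow should stay smooth unless its density or its temperature becomes infinite. For barotropic flows in three dimensions, Sun-Wang-Zhang \cite{SWZ} proved that a bound on the density suffices if $\lambda<7\mu$. For heat-conducting flows, Feireisl-Wen-Zhu \cite{FWZ} confirmed Nash's conjecture, and in bounded planar domains Y.~Wang \cite{YW} obtained a criterion involving only $\|\dv u\|_{L^1_tL^\infty_x}$. These two results use the parabolic equation for $\theta$. For \eqref{ns} with $R=c_v$, that is $\gamma=2$, Huang-Xin \cite{HX} showed in three dimensions, when $\mu>4\lambda$, that $\rho$ or $\theta$ is unbounded near a finite maximal time $T^*$. In two dimensions, Zhong \cite{Z1,Z2} proved that
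\begin{equation}\label{known}
\lim_{T\to T^*}\big(\|\rho\|_{L^\infty(0,T;L^\infty)}+\|P\|_{L^{p_0}(0,T;L^\infty)}\big)=\infty
\end{equation}
with $p_0=\infty$. Fan-Jiu \cite{FJ} obtained \eqref{known} for some $p_0\in(1,2]$ in bounded domains with slip conditions. These criteria leave open whether viscous heating, with no conduction to oppose it, can create a singularity while the density stays bounded. We show that in two dimensions it cannot, for a range of coefficients which includes the usual monatomic and diatomic gases.

We write $\int f=\int_\Omega f\,dx$, $\|f\|_p=\|f\|_{L^p(\Omega)}$ and $\dot f=f_t+u\cdot\na f$. Fix $q>2$, $a>1$ and $\eta_0>0$. Let $\bar x=(e+|x|^2)^{1/2}\log^{1+\eta_0}(e+|x|^2)$ on $\R^2$ and $\bar x=1$ on $\T^2$, and put $X=L^1\cap H^1\cap W^{1,q}$.

\begin{definition}\label{def}
We call $(\rho,u,P)$ a strong solution on $[0,T^*)$ if $\rho,P\ge0$, \eqref{ns} and \eqref{data} hold almost everywhere, and for every $T<T^*$,
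\begin{equation}\label{class}
\begin{cases}
\rho,P\in C([0,T];X),\quad \bar x^a\rho\in L^\infty(0,T;X),\quad \sqrt\rho u,\ \sqrt\rho u_t\in L^\infty(0,T;L^2),\\
\na u\in L^\infty(0,T;H^1)\cap L^2(0,T;W^{1,q}),\quad \na u_t\in L^2(0,T;L^2).
\end{cases}
\end{equation}
\end{definition}

Our first theorem holds for all coefficients satisfying \eqref{phys}.

\begin{theorem}\label{th1}
Let $(\rho,u,P)$ be a strong solution on $[0,T^*)$, $T^*<\infty$, such that
\begin{equation}\label{hyp}
\rho\le\bar\rho\quad\text{on }\Omega\times[0,T^*)
\end{equation}
for some constant $\bar\rho$. Then the energy does not concentrate:
\[
\lim_{\ve\to0}\ \sup_{0\le t<T^*}\ \sup_{|E|\le\ve}\ \int_E(\rho|u|^2+P)\,dx=0 .
\]
\end{theorem}

The second theorem is the main result.

\begin{theorem}\label{th2}
Assume in addition that
\begin{equation}\label{coef}
1<\gamma\le4,\qquad -\tfrac23\mu\le\lambda\le(12\gamma-14)\mu .
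\end{equation}
Under the hypotheses of Theorem \ref{th1}, all the norms in \eqref{class} stay bounded as $T\to T^*$. Consequently, if $T^*<\infty$ is the maximal time of existence of a strong solution, then
\begin{equation}\label{crit}
\lim_{T\to T^*}\|\rho\|_{L^\infty(0,T;L^\infty)}=\infty .
\end{equation}
\end{theorem}

\begin{remark}
To our knowledge, \eqref{crit} is the first criterion for the multi-dimensional system \eqref{ns} which involves only the density. For $\gamma=2$ it removes the pressure from \eqref{known} whenever $-\frac23\mu\le\lambda\le10\mu$. If $\Omega=\T^2$ and $\inf\rho_0>0$, it also shows that neither vacuum nor infinite temperature can appear before the density blows up.
\end{remark}

\begin{remark}
The lower bound in \eqref{coef} says that the three-dimensional bulk viscosity is nonnegative. The upper bound reads $\lambda\le6\mu$ for $\gamma=5/3$ and $\lambda\le2.8\mu$ for $\gamma=7/5$. In terms of $k=(\gamma-1)\mu/(2\mu+\lambda)$, it reads $k\ge1/12$. The proof also covers all coefficients satisfying \eqref{phys} and $1/12\le k<5/9$. We do not know whether \eqref{crit} holds for all coefficients in \eqref{phys}; in particular, the case of small $k$ is left open.
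\end{remark}

Let us describe the proofs. Two difficulties arise. First, energy conservation does not bound $\int_0^{T^*}\|\na u\|_2^2dt$, since heat can be converted back into motion. Second, the effective viscous flux reduces the last equation of \eqref{ns}, when $2\mu+\lambda=1$ and inertia is neglected, to
\[
\dot P=-(1+k)P^2+k|\cS P|^2 ,
\]
where $\cS$ is the Beurling transform. The source is quadratic and nonlocal, so the maximum principle is not available.

For the first difficulty we use a concave function of $P$ which behaves like $P$ below a level $\Lambda$ and like a multiple of $P^{1/\gamma}$ above it. By the second law of thermodynamics its integral is almost increasing. Taking $\Lambda=1/\tau$, we find that a scale-invariant weighted dissipation over $(T^*-\tau,T^*)$ tends to zero with $\tau$. Next we apply a version of Lions' pressure estimate \cite{L2} on the set of all particles which become hot during this period. It shows that these particles carry little heat at most times. A relative energy inequality, in the spirit of \cite{FJN}, then gives the conclusion at all times close to $T^*$.

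For the second difficulty we follow the usual principle that absence of concentration gives smallness in a critical problem, as in \cite{St}. It remains to find coercive estimates for the pressure. One comes from the inequality
\[
\int P^{1/2}|\cS P|^2\le\frac85\int P^{5/2}\qquad(P\ge0).
\]
The other is an estimate of the Fisher information $\int|\na P|^2/(1+P)$. There the heating of the weight $1+P$ produces a negative term, which absorbs the stretching of $\na P$ by the flow and leaves only an unweighted $L^2$-norm of a singular integral.

Section \ref{sec2} contains the preliminary material. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{sec3} and \ref{sec4}. The inequality for $\cS$ is proved in the appendix.

\section{Preliminaries}\label{sec2}
The following local existence result is used only to deduce \eqref{crit} from the first assertion of Theorem \ref{th2}. See \cite{LS} and \cite[Remark 1.1]{Z1} for the plane; on the torus it is obtained by the method of \cite{CK}.

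\begin{lemma}\label{loc}
Let $\rho_0,P_0\ge0$, $\rho_0\not\equiv0$, $\bar x^a\rho_0\in X$, $P_0\in X$, $\sqrt{\rho_0}u_0\in L^2$, $\na u_0\in H^1$, and
\[
-\mu\Delta u_0-(\mu+\lambda)\na\dv u_0+\na P_0=\sqrt{\rho_0}\,g,\qquad g\in L^2 .
\]
Then there is a unique strong solution on a time interval whose length is bounded below in terms of the parameters, these norms and the total mass.
\end{lemma}

From now on $(\rho,u,P)$ is a strong solution satisfying \eqref{hyp}. Dividing $\rho,P,\mu,\lambda$ by $2\mu+\lambda$, we may assume that $2\mu+\lambda=1$. Set
\[
k\triangleq(\gamma-1)\mu,\qquad l\triangleq(\gamma-1)(\mu+\lambda),\qquad\text{so that } k>0,\ l\ge0,\ k+l=\gamma-1 .
\]
Let $\pa=\pa_1-i\pa_2$ and $\bar\pa=\pa_1+i\pa_2$, so that $\pa\bar\pa=\Delta$. The Beurling transform $\cS=\pa^2\Delta^{-1}$ is bounded on $L^p$ for $1<p<\infty$; on $\T^2$ it annihilates constants. We put
\[
d\triangleq\dv u,\quad \omega\triangleq\pa_2u_1-\pa_1u_2,\quad s\triangleq\pa(u_1-iu_2),\quad G\triangleq d-P,\quad V\triangleq G+i\omega .
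\]
Since $\bar\pa(u_1-iu_2)=P+V$, we have
\begin{equation}\label{sid}
s=\cS P+\cS V,\qquad \bar\pa s=\pa P+\pa V .
\end{equation}
Moreover $Q=(\mu+\lambda)d^2+\mu|s|^2$ and $|s|^2=d^2+\omega^2-4\det\na u$. With $\na^\perp=(\pa_2,-\pa_1)$, the last two equations of \eqref{ns} become
\begin{equation}\label{sys}
\rho\dot u=\na G+\mu\na^\perp\omega,\qquad \dot P=-\gamma Pd+ld^2+k|s|^2 .
\end{equation}
Hence, for $1<p<\infty$,
\begin{equation}\label{ell}
\|\na V\|_p\le C\|\rho\dot u\|_p,\quad \|\na u\|_p\le C(\|V\|_p+\|P\|_p),\quad \|\na^2u\|_p\le C(\|\na V\|_p+\|\na P\|_p).
\end{equation}
Here and below, $C$ and $c$ denote positive constants which may depend on the parameters, $\bar\rho$, $T^*$ and the initial data, but not on $t<T^*$. We abbreviate $D\triangleq\|\sqrt\rho\dot u\|_2^2$.

\begin{lemma}\label{basic}
The mass $\int\rho$ and the energy $\int(\frac12\rho|u|^2+\frac{P}{\gamma-1})$ are constant, and $\int\rho|x|\le C$ if $\Omega=\R^2$. For $2\le p<\infty$ and $v\in H^1_{loc}$,
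\begin{equation}\label{poin}
\|\rho^{1/p}v\|_p\le C(p)(\|\sqrt\rho v\|_2+\|\na v\|_2).
\end{equation}
\end{lemma}
\begin{proof}
The conservation laws are standard, and $\frac d{dt}\int\rho|x|\le\int\rho|u|\le C$. Thus a fixed ball $B_0$ contains half of the mass, and Poincar\'e's inequality bounds $\|v\|_{L^2(B_0)}$ by the right side of \eqref{poin}. On $\T^2$ we take $B_0=\T^2$ and use Sobolev's inequality. On $\R^2$ we argue as in \cite{LX}. By \cite[Theorem B.1]{L1}, $\int|v|^{4p}(1+|x|)^{-3}\le C(\|v\|_{L^2(B_0)}+\|\na v\|_2)^{4p}$, and
\[
\int\rho|v|^p\le\Big(\int\rho^{4/3}(1+|x|)\Big)^{3/4}\Big(\int|v|^{4p}(1+|x|)^{-3}\Big)^{1/4}.\qedhere
\]
\end{proof}

In particular $\sqrt\rho\dot u\in L^\infty(0,T;L^2)$ for $T<T^*$. In the plane, the next lemma uses the cancellation $\int\rho\dot u=0$ in the way introduced by X.~Wang \cite{XW}.

\begin{lemma}\label{bdd}
$\|u\|_\infty\le C(1+\|P\|_2+D^{1/2}+\|\na u\|_{H^1})$.
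\end{lemma}
\begin{proof}
Let $\Omega=\R^2$. Test the momentum equation with a cutoff at radius $r$. Since $\na u,P\in L^2$, letting $r\to\infty$ gives $\int\rho\dot u=0$. Solving the Lam\'e system, we get
\[
\na u=\mathcal T_0P+\int\big(\mathcal K(\cdot-y)-\mathcal K\big)(\rho\dot u)(y)\,dy ,
\]
where $\mathcal T_0$ is a Calder\'on-Zygmund operator and $\mathcal K$ is homogeneous of degree $-1$ and smooth away from $0$. As $\|\mathcal K(\cdot-y)-\mathcal K\|_{4/3}\le C|y|^{1/2}$, the bound on $\int\rho|x|$ yields $\|\na u\|_{4/3}\le C(\|P\|_{4/3}+D^{1/2})$. So there is a constant vector $u_*(t)$ with $\|u-u_*\|_\infty\le C(\|\na u\|_{4/3}+\|\na u\|_4)$. On $\T^2$ the last inequality holds with $u_*=\int u$. Finally, $|u_*|^2\int\rho\le2\int\rho|u|^2+2\|u-u_*\|_\infty^2\int\rho$.
\end{proof}

It follows that $u$ is bounded and $\na\dot u\in L^2(0,T;L^2)$ for each $T<T^*$, and that the flow of $u$ is bi-Lipschitz on $[0,T]$. The computations below are justified in the class \eqref{class} by the usual mollification, together with logarithmic cutoffs when $\Omega=\R^2$.

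We shall use the Gagliardo-Nirenberg and Nash inequalities, the Brezis-Wainger inequality \cite{BW}, and the Jacobian estimate \cite{CLMS}. In both domains they read
\begin{gather}
\|f\|_p^p\le C\|f\|_2^2\|f\|_{H^1}^{p-2}\quad(2\le p<\infty),\qquad \|f\|_2^2\le C\|f\|_1(\|f\|_1+\|\na f\|_2),\label{gn}\\
\|f\|_\infty\le C(1+\|f\|_{H^1})\log^{1/2}(e+\|\na f\|_q),\label{bw}\\
\Big|\int f\det\na v\Big|\le C\|\na f\|_2\|\na v\|_2^2 .\label{jac}
\end{gather}
They give the following form of Hoff's estimates \cite{Hoff}.

\begin{lemma}\label{hoff}
Let $Y\triangleq\|G\|_2^2+\mu\|\omega\|_2^2$ and $U\triangleq1+\|\na u\|_2^2+\|P\|_2^2$. Then
\begin{gather}
Y'+D\le CU^2,\label{h1}\\
D'+\mu\|\na\dot u\|_2^2\le CU(U+D+\|\na P\|_2^2).\label{h2}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{sys} and the formula for $|s|^2$,
\[
\dv\dot u=\dot G+\gamma Gd+k\omega^2-(4k+2)\det\na u,\qquad \na^\perp\cdot\dot u=\dot\omega+\omega d .
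\]
Multiplying the first equation of \eqref{sys} by $\dot u$, we obtain
\[
\tfrac12Y'+D=\int\Big[(\tfrac12-\gamma)G^2d-kG\omega^2-\tfrac\mu2\omega^2d+(4k+2)G\det\na u\Big].
\]
By \eqref{ell}, \eqref{gn} and \eqref{jac}, the right side is at most $CU(D^{1/2}+U^{1/2})$. This proves \eqref{h1}.

Next write $\rho\dot u_j=\pa_i\mathbb S_{ij}$ with $\mathbb S_{ij}=\mu\pa_iu_j+((\mu+\lambda)d-P)\delta_{ij}$. Applying $\pa_t+\dv(u\,\cdot)$ gives
\[
\rho(\pa_t+u\cdot\na)\dot u_j=\pa_i\big(\dot{\mathbb S}_{ij}+d\,\mathbb S_{ij}-\pa_nu_i\,\mathbb S_{nj}\big).
\]
The bracket equals $\mu\pa_i\dot u_j+(\mu+\lambda)\dv\dot u\,\delta_{ij}+O(|\na u|^2+P^2)$. Testing with $\dot u$ bounds the left side of \eqref{h2} by $C(\|\na u\|_4^4+\|P\|_4^4)$. Now use \eqref{gn} and \eqref{ell}.
\end{proof}

The last lemma of this section is proved in the appendix.

\begin{lemma}\label{beur}
If $0\le p\in L^{5/2}(\Omega)$, then $\displaystyle\int p^{1/2}|\cS p|^2\le\frac85\int p^{5/2}$.
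\end{lemma}

\section{Proof of Theorem \ref{th1}}\label{sec3}
Only \eqref{phys} and \eqref{hyp} are assumed in this section. We prove the following stronger statement, which is also the input for Section \ref{sec4}.

\begin{pro}\label{pr}
For every $\ve>0$ there exist $t_0<T^*$, $\Lambda_0>0$, and a bounded time-independent vector field $\varphi$ with $\na\varphi\in L^2\cap L^\infty$, such that
\begin{equation}\label{small}
\int\rho|u-\varphi|^2+\int_{\{P>\Lambda_0\}}P\le\ve\qquad\text{for all }t\in[t_0,T^*).
\end{equation}
\end{pro}

Let $\alpha\triangleq1-1/\gamma\in(0,1)$. For $\Lambda\ge1$ define
\[
F_\Lambda(P)\triangleq\int_0^P(1+y/\Lambda)^{-\alpha}dy,\qquad M_\Lambda(t)\triangleq\int F_\Lambda(P),\qquad A_\Lambda(t)\triangleq\int(1+P/\Lambda)^{-\alpha}Q .
\]
The function $F_\Lambda$ increases with $\Lambda$, and
\begin{equation}\label{elem}
0\le P-F_\Lambda(P)\le\min\{P,P^2/\Lambda\},\qquad A_{K\Lambda}\le K^\alpha A_\Lambda\quad(K\ge1).
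\end{equation}
We first record what $A_\Lambda$ controls.

\begin{lemma}\label{split}
Let $r=2/(1+\alpha)\in(1,2)$. Then $\na u=\na v+\na w$ with
\begin{equation}\label{dec}
\|\na v\|_2+\Lambda^{\alpha/2}\|\na w\|_r\le CA_\Lambda^{1/2}.
\end{equation}
Moreover, for every function $f$ and every $z\in\R^2$,
\begin{gather}
\int|\na u||f|\le CA_\Lambda^{1/2}\big(\|f\|_2+\Lambda^{-\alpha/2}\|f\|_{2\gamma}\big)\le CA_\Lambda^{1/2}\big(\|f\|_2+\Lambda^{-1/2}\|f\|_\infty\big),\label{dual}\\
\|u(\cdot+z)-u\|_2\le CA_\Lambda^{1/2}\big(|z|+\Lambda^{-\alpha/2}|z|^{1-\alpha}\big).\label{trans}
\end{gather}
\end{lemma}
\begin{proof}
Since $Q\ge\mu|s|^2$, we have $\|s1_{\{P\le\Lambda\}}\|_2\le CA_\Lambda^{1/2}$. By H\"older's inequality,
\[
\|s1_{\{P>\Lambda\}}\|_r\le CA_\Lambda^{1/2}\|(P/\Lambda)^{\alpha/2}\|_{2/\alpha}\le CA_\Lambda^{1/2}\Lambda^{-\alpha/2}.
\]
The map $s\mapsto\na u$ is a Calder\'on-Zygmund operator whose values are gradients. Applying it to the two pieces gives \eqref{dec}. The exponent dual to $r$ is $2\gamma$, and $\|f\|_{2\gamma}\le\|f\|_2^{1-\alpha}\|f\|_\infty^\alpha$. This proves \eqref{dual}. For \eqref{trans}, interpolate between $\|w(\cdot+z)-w\|_r\le|z|\|\na w\|_r$ and the Sobolev inequality $\|w(\cdot+z)-w\|_{2/\alpha}\le C\|\na w\|_r$.
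\end{proof}

\begin{lemma}\label{mono}
The limits $m_\Lambda\triangleq\lim_{t\to T^*}M_\Lambda(t)$ and $m\triangleq\lim_{\Lambda\to\infty}m_\Lambda$ exist and are finite. Furthermore,
\begin{equation}\label{delta}
\delta(\tau)\triangleq\int_{T^*-\tau}^{T^*}A_{1/\tau}\,dt\to0\qquad\text{as }\tau\to0,
\end{equation}
and for $K\ge1$ and $t\in[T^*-\tau,T^*)$,
\begin{equation}\label{Mup}
M_{K/\tau}(t)\le m+CK\delta(\tau)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
The pressure equation gives
\[
F_\Lambda(P)_t+\dv(F_\Lambda(P)u)=(\gamma-1)(1+P/\Lambda)^{-\alpha}Q-f_\Lambda d,
\]
where
\[
f_\Lambda=\gamma PF_\Lambda'(P)-F_\Lambda(P)=\gamma\Lambda\big(1-(1+P/\Lambda)^{-\alpha}\big).
\]
As $0\le f_\Lambda\le\gamma\min\{P,\Lambda\}$ and $\|P\|_1\le C$, we have $\|f_\Lambda\|_2+\Lambda^{-1/2}\|f_\Lambda\|_\infty\le C\Lambda^{1/2}$. By \eqref{dual},
\begin{equation}\label{Mder}
M_\Lambda'\ge(\gamma-1)A_\Lambda-C(\Lambda A_\Lambda)^{1/2}\ge\tfrac{\gamma-1}2A_\Lambda-C\Lambda .
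\end{equation}
So $M_\Lambda+C\Lambda t$ is nondecreasing. Since $M_\Lambda\le\|P\|_1\le C$ and $M_\Lambda$ increases with $\Lambda$, both limits exist.

Fix $\sigma\in(0,1)$ and $\Lambda_1\ge1$. If $\sigma/\tau\ge\Lambda_1$, then \eqref{elem} and \eqref{Mder} with $\Lambda=\sigma/\tau$ give
\[
\delta(\tau)\le\sigma^{-\alpha}\int_{T^*-\tau}^{T^*}A_{\sigma/\tau}\,dt\le C\sigma^{-\alpha}\big(m-M_{\Lambda_1}(T^*-\tau)+\sigma\big).
\]
Letting $\tau\to0$ and then $\Lambda_1\to\infty$, we get $\limsup_{\tau\to0}\delta(\tau)\le C\sigma^{1-\alpha}$. This proves \eqref{delta}. Finally, \eqref{Mup} follows by integrating the first inequality of \eqref{Mder} over $(t,T^*)$ with $\Lambda=K/\tau$ and using \eqref{elem}.
\end{proof}

In the rest of this section $\tau$ is small and
\[
\Lambda=1/\tau,\qquad A=A_{1/\tau},\qquad J=[t_1,t_2]=[T^*-\tau,T^*-\tau/2].
\]
The symbol $o(1)$ refers to $\tau\to0$ with $K\ge1$ fixed, and $C$ is independent of $K$ and $\tau$. By \eqref{delta},
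\begin{equation}\label{o1}
\int_{T^*-\tau}^{T^*}\big(A+(\Lambda A)^{1/2}\big)dt=o(1).
\end{equation}

\begin{lemma}\label{hot}
For every $K\ge1$,
\[
\frac1\tau\int_J\int_{\{P\ge K/\tau\}}P\,dx\,dt\le CK^{-1/2}+o(1).
\]
\end{lemma}
\begin{proof}
{\it Step 1. The hot particles occupy a small area.} Let $b=\min\{\tau P/K,1\}$. Along each particle path, let $\beta(t)$ be the maximum of $b$ over $[t_1,t]$, and let $\chi$ be the constant $\beta(t_2)$. On $\Omega\times J$ we then have $0\le b\le\beta\le\chi\le1$ and $\dot\chi=0$. By the pressure equation,
\[
0\le\dot\beta\le|\dot b|\le C\tau(1+\tau P)^{-\alpha}Q+\gamma\beta|d| .
\]
Here we used that $\dot b=0$ where $\tau P>K$, and that $(1+K)^\alpha\le2K$. The functions $\beta$ and $\chi$ are integrable, because the flow is bi-Lipschitz and $\dot P\in L^1(\Omega\times J)$. Put $y=\Lambda\int\beta$ and $\tilde y=\Lambda\int\chi$. By \eqref{dual},
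\[
y'\le CA+C(\Lambda A)^{1/2}(1+y^{1/2}),\qquad |\tilde y'|\le C(\Lambda A)^{1/2}(1+\tilde y^{1/2}).
\]
Also $y(t_1)\le C/K$ and $\tilde y(t_2)=y(t_2)$. Apply Gronwall's inequality and \eqref{o1}, first forward to $y$ and then backward to $\tilde y$. This gives
\begin{equation}\label{area}
\sup_J\Lambda\|\chi\|_2^2\le\sup_J\tilde y\le C/K+o(1).
\end{equation}

{\it Step 2. A formula for the pressure.} Let $\cB=(\Lambda-\Delta)^{-1}$. It acts by convolution over $\R^2$ with a positive kernel $B$ satisfying
\[
\|B\|_{L^1(\R^2)}=\Lambda^{-1},\quad \|B\|_{L^2(\R^2)}\le C\Lambda^{-1/2},\quad |\na^jB(z)|\le C|z|^{-j}e^{-\sqrt\Lambda|z|/2}\quad(j=1,2).
\]
Since $\Lambda\ge1$, periodization changes the $L^p$-norms of $B$ and $\na B$ by at most a constant factor. Set $\Psi=\cB\dv(\rho u)$. By \eqref{hyp} we have $\|\rho u\|_2\le C$, so Young's inequality gives
\begin{equation}\label{psi}
\|\Psi\|_p\le C(p)\Lambda^{-1/p}\qquad(2\le p<\infty).
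\end{equation}
Applying $\cB\dv$ to the momentum equation, we get $\Psi_t+\cB\pa_i\pa_j(\rho u_iu_j)=\Lambda\cB G-G$. Since $G=d-P$, this means that
\begin{equation}\label{Pform}
P=\dot\Psi-\mathcal C+(d-\Lambda\cB d)+\Lambda\cB P,
\end{equation}
where
\[
\mathcal C(x)=\int_{\R^2}\pa_i\pa_jB(z)\,\big(u_j(x)-u_j(x-z)\big)(\rho u_i)(x-z)\,dz .
\]
By \eqref{trans},
\[
\|\mathcal C\|_1\le CA^{1/2}\int_{\R^2}|z|^{-2}e^{-\sqrt\Lambda|z|/2}\big(|z|+\Lambda^{-\alpha/2}|z|^{1-\alpha}\big)dz\le C\tau(\Lambda A)^{1/2}.
\]

{\it Step 3.} Multiply \eqref{Pform} by $\chi$ and integrate. As $\dot\chi=0$, we have $\int\chi\dot\Psi=\frac d{dt}\int\chi\Psi-\int\chi\Psi d$. From \eqref{dual}, \eqref{psi} and the bounds on $B$ we obtain
\begin{align*}
\Big|\int\chi\Psi\Big|&\le C\tau\tilde y^{1/2},&
\int|\Psi||d|&\le C\tau(\Lambda A)^{1/2},\\
\int\chi\,\Lambda\cB P&\le C\tilde y^{1/2},&
\Big|\int d\,(\chi-\Lambda\cB\chi)\Big|&\le C\tau(\Lambda A)^{1/2}(1+\tilde y^{1/2}).
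\end{align*}
Together with \eqref{o1} and \eqref{area}, these give $\tau^{-1}\int_J\int\chi P\,dt\le CK^{-1/2}+o(1)$. Since $\chi=1$ where $P\ge K/\tau$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr}]
Fix $K\ge1$. By \eqref{delta}, Lemma \ref{hot} and Chebyshev's inequality, there is $t_\tau\in J$ at which
\[
\tau A=o(1),\qquad \int_{\{P\ge K/\tau\}}P\le CK^{-1/2}+o(1).
\]
At this time, \eqref{elem} and \eqref{Mup} yield
\begin{equation}\label{Pgood}
\int P\le M_{K^2/\tau}+\int_{\{P\ge K/\tau\}}P+K^{-1}\|P\|_1\le m+CK^{-1/2}+o(1).
\end{equation}
Let $\varphi$ be the mollification of $u(t_\tau)$ at scale $\sqrt\tau$. It is bounded by Lemma \ref{bdd}. By \eqref{trans}, \eqref{dec} and Young's inequality,
\begin{equation}\label{phi}
\|u(t_\tau)-\varphi\|_2+\tau^{1/2}\|\na\varphi\|_2+\tau\|\na\varphi\|_\infty\le C(\tau A(t_\tau))^{1/2}=o(1).
\end{equation}
Consider
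\[
H(t)\triangleq\frac12\int\rho|u-\varphi|^2+\frac1{\gamma-1}\int P .
\]
Testing the momentum equation with $u-\varphi$ gives
\begin{equation}\label{test}
\int\rho\dot u\cdot(u-\varphi)+\int Q=\int P\dv(u-\varphi)+\int\big(\mu\na u:\na\varphi+(\mu+\lambda)d\dv\varphi\big).
\end{equation}
Since $\frac d{dt}\int P=(\gamma-1)\int(Q-Pd)$, the terms $\int Q$ and $\int Pd$ cancel in $H'$. Using \eqref{dual}, we get
\begin{align*}
H'&=-\int\rho(u-\varphi)\cdot(u\cdot\na\varphi)-\int P\dv\varphi+\int\big(\mu\na u:\na\varphi+(\mu+\lambda)d\dv\varphi\big)\\
&\le C\|\na\varphi\|_\infty(1+H)+C(\Lambda A)^{1/2}\big(\tau^{1/2}\|\na\varphi\|_2+\tau\|\na\varphi\|_\infty\big).
\end{align*}
It follows from Gronwall's inequality, \eqref{hyp}, \eqref{o1}, \eqref{Pgood} and \eqref{phi} that
\[
\sup_{t_\tau\le t<T^*}(\gamma-1)H(t)\le m+CK^{-1/2}+o(1).
\]
Given $\ve'>0$, choose $K$ and then $\tau$ so that the right side is at most $m+\ve'$. By the definition of $m$, there are $\Lambda_1$ and $t_0\in(t_\tau,T^*)$ such that $M_{\Lambda_1}\ge m-\ve'$ on $[t_0,T^*)$. Subtracting, we find on this interval
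\[
\frac{\gamma-1}2\int\rho|u-\varphi|^2+\int\big(P-F_{\Lambda_1}(P)\big)\le2\ve' .
\]
The last integrand is nonnegative, and it is at least $P/2$ when $P$ exceeds some $\Lambda_0$. Taking $\ve'$ small gives \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
On $[0,t_0]$ the function $\rho|u|^2+P$ is bounded. On $[t_0,T^*)$, \eqref{small} gives
\[
\int_E(\rho|u|^2+P)\,dx\le2\ve+(2\bar\rho\|\varphi\|_\infty^2+\Lambda_0)|E| .
\]
As $\ve$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec4}
We now assume \eqref{coef} as well. It is equivalent to
\[
\gamma\le4,\qquad l\ge(\gamma-1)/4,\qquad k\ge1/12 .
\]
The first two conditions will be used only when $k\ge5/9$. We begin with the Fisher information
\[
I\triangleq\int\frac{|\na P|^2}{1+P}.
\]

\begin{lemma}\label{fish}
We have
\begin{equation}\label{f1}
I'+c\|\na P\|_2^2\le C(1+\|G\|_\infty)I+CD .
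\end{equation}
If $k\ge5/9$, then in fact
\begin{equation}\label{f2}
I'+c\|\na P\|_2^2\le CI+CD .
\end{equation}
\end{lemma}
\begin{proof}
Write $g=\na P$, $\Pi=1+P$, $\xi=d/\Pi$ and $\zeta=s/\Pi$. Note that
\[
2g\cdot\mathfrak D(u)g=d|g|^2+\re\big(\bar s(\pa P)^2\big),\qquad 2g\cdot\na s=\bar\pa P\,\pa s+\pa P\,\bar\pa s .
\]
Differentiating the second equation of \eqref{sys}, and using $\na d=g+\na G$ and \eqref{sid}, we obtain
\[
2g\cdot\dot g=-(1+2\gamma)d|g|^2+(4ld-2\gamma P)(|g|^2+g\cdot\na G)+\re(\bar s\,\Gamma),
\]
where
\[
\Gamma=(2k-1)(\pa P)^2+2k\,\bar\pa P\,\pa s+2k\,\pa P\,\pa V .
\]
We insert this and \eqref{sys} into
\[
I'=\int\Big(\frac{2g\cdot\dot g}{\Pi}-\frac{|g|^2\dot P}{\Pi^2}+\frac{d|g|^2}{\Pi}\Big).
\]
Since $P/\Pi=1-1/\Pi$, the result is
\begin{equation}\label{Iid}
I'=\int\big(\phi(\xi)|g|^2+\mathcal R\big)+\int\big(\re(\bar\zeta\Gamma)-k|\zeta|^2|g|^2\big),
\end{equation}
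with
\[
\phi(\xi)=-2\gamma+(4l-\gamma)\xi-l\xi^2,\qquad
\mathcal R=\gamma(2-\xi)\frac{|g|^2}{\Pi}+\Big(4l\xi-\frac{2\gamma P}{\Pi}\Big)g\cdot\na G .
\]
Maximizing over $\zeta$ at each point shows that the last integrand in \eqref{Iid} is at most
\[
\frac1{4k}\big(|2k-1||g|+2k|\pa s|+2k|\pa V|\big)^2 .
\]
No weight is left here, and $\|\pa s\|_2=\|\bar\pa s\|_2\le\|g\|_2+\|\pa V\|_2$. By \eqref{ell}, for every $\sigma>0$,
\begin{equation}\label{sterm}
\int\big(\re(\bar\zeta\Gamma)-k|\zeta|^2|g|^2\big)\le\Big(\frac{\max\{1,4k-1\}^2}{4k}+\sigma\Big)\|g\|_2^2+C(\sigma)D .
\end{equation}

Suppose first that $1/12\le k<5/9$. We have $\xi-1=(G-1)/\Pi$ and
\[
\phi(\xi)=-3(1+k)+(2l-\gamma)(\xi-1)-l(\xi-1)^2 .
\]
The last term absorbs $4l(\xi-1)g\cdot\na G$, up to $4l|\na G|^2$. Therefore
\[
\phi(\xi)|g|^2+\mathcal R\le\big(-3(1+k)+\sigma\big)|g|^2+C(1+|G|)\frac{|g|^2}{\Pi}+C(\sigma)|\na G|^2 .
\]
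In this range $\max\{1,4k-1\}^2<12k(1+k)$. So \eqref{f1} follows from \eqref{Iid} and \eqref{sterm} by taking $\sigma$ small.

Suppose now that $k\ge5/9$. Then $l>0$, and
\[
\mathcal R\le\sigma(1+\xi^2)|g|^2+C(\sigma)\big(|g|^2/\Pi+|\na G|^2\big).
\]
Hence \eqref{f2} holds provided that the number
\[
\max_\xi\phi(\xi)+\frac{(4k-1)^2}{4k}=-6+\frac{\gamma^2}{4l}+\frac1{4k}
\]
is negative. Since $4/3\le1+k\le\gamma\le4$, we have $\gamma^2/(4l)\le\gamma^2/(\gamma-1)\le16/3$. Also $1/(4k)\le9/20$, and $16/3+9/20<6$. This proves \eqref{f2}, which implies \eqref{f1}.
\end{proof}

The next lemma is the only place where Proposition \ref{pr} enters. In its proof $C$ is independent of $\ve$, while $C_\ve$ may depend on $\Lambda_0$ and $\varphi$. Afterwards $\ve$ is fixed, and $C$ may also depend on these objects and on the solution on $[0,t_0]$.

\begin{lemma}\label{first}
$\displaystyle\sup_{0\le t<T^*}Y+\int_0^{T^*}D\,dt\le C$.
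\end{lemma}
\begin{proof}
Let $\ve\in(0,1)$, and work on the interval $[t_0,T^*)$ of Proposition \ref{pr}. Since $\int Q\ge\mu\|\na u\|_2^2$, \eqref{test} and \eqref{small} give
\begin{equation}\label{Ub}
U\le C\ve^{1/2}D^{1/2}+C\|P\|_2^2+C_\ve .
\end{equation}
For small $\ve$, \eqref{h1} thus becomes
\begin{equation}\label{Yb}
Y'+\tfrac12D\le C\|P\|_2^4+C_\ve .
\end{equation}

{\it Case 1: $k<5/9$.} Let $N=\int P^{3/2}$ and $Z=\int P^{5/2}$. By \eqref{sys},
\[
N'=\int\Big[(1-\tfrac32\gamma)P^{3/2}d+\tfrac32P^{1/2}(ld^2+k|s|^2)\Big].
\]
Substitute $d=P+G$ and $s=\cS P+\cS V$. By Lemma \ref{beur}, the terms which do not contain $V$ add up to
\[
-\Big(\frac12+\frac32k\Big)Z+\frac32k\int P^{1/2}|\cS P|^2\le-\Big(\frac12-\frac9{10}k\Big)Z .
\]
The other terms are bounded by $CZ^{1/5}(Z^{2/5}+\|V\|_{5/2})\|V\|_{5/2}$. As $k<5/9$, Young's inequality, \eqref{gn} and \eqref{ell} give
\begin{equation}\label{Nb}
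N'+cZ\le C\|V\|_{5/2}^{5/2}\le CU(U+D)^{1/4}.
\end{equation}
Put $\mathcal D=D+NZ$. Since $\|P\|_2^4\le NZ$, \eqref{Ub} gives $U\le C\mathcal D^{1/2}+C_\ve$. By \eqref{small} and H\"older's inequality, $N\le\ve^{2/3}Z^{1/3}+C_\ve$. Hence $N^4\le C\ve^2NZ+C_\ve N$, and so $N\le C\ve^{1/2}\mathcal D^{1/4}+C_\ve$. Multiplying \eqref{Nb} by $2N$, we obtain
\[
(N^2)'+2cNZ\le C\ve^{1/2}\mathcal D+C_\ve(1+\mathcal D^{3/4})\le C\ve^{1/2}\mathcal D+C_\ve .
\]
Add to \eqref{Yb} a large multiple $L$ of this inequality, with $L$ independent of $\ve$, and then fix $\ve$ small. This yields $(Y+LN^2)'+\frac14\mathcal D\le C_\ve$, which proves the lemma in this case.

{\it Case 2: $k\ge5/9$.} Nash's inequality \eqref{gn} for $(P-\Lambda_0)_+$ and \eqref{small} give $\|P\|_2^2\le C\ve\|\na P\|_2+C_\ve$. Add a large multiple $L$ of \eqref{Yb} to \eqref{f2}, and then fix $\ve$ small. We get $(I+LY)'+D\le CI+C_\ve$, and Gronwall's inequality concludes the proof.
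\end{proof}

\begin{lemma}\label{second}
$\displaystyle\sup_{0\le t<T^*}(U+I+D)+\int_0^{T^*}\big(\|\na\dot u\|_2^2+\|\na P\|_2^2\big)dt\le C$.
\end{lemma}
\begin{proof}
The function $f=\sqrt{1+P}-1$ satisfies $\|f\|_2^2\le\|P\|_1$, $4\|\na f\|_2^2=I$ and $P=f^2+2f$. By \eqref{gn}, $\|P\|_2^2\le C(1+I)$. Together with \eqref{ell} and Lemma \ref{first}, this gives $U\le C(1+I)$. Let
\[
W\triangleq e+L(1+I)^2+D .
\]
Multiply \eqref{f1} by $2L(1+I)$ and add \eqref{h2}. If $L$ is large, the term $CU\|\na P\|_2^2$ is absorbed, and
\[
W'+\mu\|\na\dot u\|_2^2\le C(1+D+\|G\|_\infty)W .
\]
By \eqref{bw}, \eqref{ell}, \eqref{poin} and Lemma \ref{first},
\[
\|G\|_\infty\le C(1+D^{1/2})\log(e+D+\|\na\dot u\|_2).
\]
We use the elementary inequality $y\log(1+z)\le\frac\mu2z^2+Cy\log(e+y)$, valid for $y,z\ge0$, with $y=C(1+D^{1/2})W$ and $z=\|\na\dot u\|_2$. It gives
\[
W'+\tfrac\mu2\|\na\dot u\|_2^2\le C(1+D)W\log W .
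\]
Since $D\in L^1(0,T^*)$, it follows that $W$ is bounded and $\na\dot u\in L^2(0,T^*;L^2)$. In particular $\|G\|_\infty\in L^1(0,T^*)$, and \eqref{f1} gives the bound on $\na P$.
\end{proof}

\begin{lemma}\label{third}
$\displaystyle\sup_{0\le t<T^*}\big(\|P\|_X+\|\na u\|_{H^1}+\|u\|_\infty\big)+\int_0^{T^*}\|\na u\|_{W^{1,q}}^2dt\le C$.
\end{lemma}
\begin{proof}
Let $h=e+\|\na V\|_q$ and $\Phi=e+\|\na P\|_q$. Interpolating $\rho\dot u$ between $L^2$ and $L^{2q}$, and using \eqref{ell}, \eqref{poin} and Lemma \ref{second}, we have
\[
h\le C(1+\|\na\dot u\|_2)^{(q-2)/(q-1)}.
\]
Thus $h^2\log h\in L^1(0,T^*)$. By \eqref{bw}, \eqref{ell} and Lemma \ref{second},
\[
\|\na u\|_\infty+\|P\|_\infty\le C(1+\|\na P\|_2)\log^{1/2}(\Phi+h).
\]
Differentiating the pressure equation and using \eqref{ell}, we obtain
\[
\Phi'\le C(\|\na u\|_\infty+\|P\|_\infty)(\Phi+h)\le C(1+\|\na P\|_2)\,h\log^{1/2}h\ \Phi\log\Phi .
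\]
The coefficient of $\Phi\log\Phi$ is integrable on $(0,T^*)$, so $\Phi$ is bounded. Hence $\|P\|_\infty$ is bounded, and so is $\|\na P\|_2^2\le(1+\|P\|_\infty)I$. The estimates of $u$ follow from \eqref{ell} and Lemma \ref{bdd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Since $u_t=\dot u-u\cdot\na u$, Lemmas \ref{second} and \ref{third} bound the norms of $\sqrt\rho u_t$ and $\na u_t$ in \eqref{class}. The function $\varrho=\bar x^a\rho$ solves
\[
\varrho_t+u\cdot\na\varrho+\varrho f=0,\qquad f=d-a\,u\cdot\na\log\bar x .
\]
On $\R^2$ we have $|\na^j\log\bar x|\le C(1+|x|)^{-j}$ for $j=1,2$. By Lemma \ref{third}, in both domains $\na u$ and $f$ belong to $L^1(0,T^*;L^\infty)$, and $\na f\in L^1(0,T^*;L^2\cap L^q)$. The standard estimates for transport equations then bound $\|\varrho\|_X$. So all the norms in \eqref{class} stay bounded up to $T^*$.

For almost every $t<T^*$, the triple $(\rho,u,P)(t)$ therefore satisfies the hypotheses of Lemma \ref{loc}, with $g=-\sqrt\rho\dot u(t)$ and with bounds independent of $t$. Starting from such a time close to $T^*$, we extend the solution beyond $T^*$. Hence \eqref{hyp} cannot hold when $T^*$ is finite and maximal, and \eqref{crit} is proved.
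\end{proof}

\section{Appendix}
We prove Lemma \ref{beur}. We use the heat extension of $\cS$, as in \cite{NV,PV}, and exploit the fact that the Laplacian of $\cS p$ can be integrated by parts in two different ways.

By density we may assume that $p$ is smooth and not identically zero, and has compact support if $\Omega=\R^2$. Let $p(t)=e^{t\Delta}p>0$ and $\sigma(t)=\cS p(t)$. Then $\sigma$ also solves the heat equation, and $\bar\pa\sigma=\pa p$. Put
\[
w=p^{1/2},\qquad f=\pa p,\qquad g=\pa\sigma,\qquad \zeta=\sigma/p,
\]
and
\[
J_1=\re\int w\bar\zeta f^2,\qquad J_2=\re\int w\bar\zeta\bar fg,\qquad J_3=\re\int w\bar\sigma\Delta\sigma .
\]
In the plane, for $t>0$, the function $p$ has Gaussian decay and $|\na^jp|/p$ grows at most polynomially. So all the integrals below converge, and there are no boundary terms.

We have $\Delta\sigma=\pa f=\bar\pa g$, $\pa\bar\sigma=\bar f$ and $\bar\pa\bar\sigma=\bar g$. Integrating by parts in each of the two forms gives
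\begin{equation}\label{two}
J_3=-\int w|f|^2-\frac12J_1=-\int w|g|^2-\frac12J_2 .
\end{equation}
Let $\mathcal E(t)=\int(w|\sigma|^2-\frac85p^{5/2})$. Since $\na p\cdot\na|\sigma|^2=\re\big(\bar\sigma(f^2+\bar fg)\big)$, we find
\[
\mathcal E'=2J_3-\frac12(J_1+J_2)+\frac14\int w|\zeta|^2|f|^2+6\int w|f|^2 .
\]
Write $2J_3$ as $\frac52$ times the first expression in \eqref{two} minus $\frac12$ times the second. Then
\begin{align*}
\mathcal E'&=\frac72\int w|f|^2-\frac74J_1+\frac12\int w|g|^2-\frac14J_2+\frac14\int w|\zeta|^2|f|^2\\
&=\frac72\int w\Big|f-\frac14\zeta\bar f\Big|^2+\frac12\int w\Big|g-\frac14\zeta f\Big|^2\ge0 .
\end{align*}
As $t\to\infty$, $\mathcal E(t)$ tends to $0$ on $\R^2$ and to $-\frac85(\int p)^{5/2}$ on $\T^2$. Hence $\mathcal E(0)\le0$, which is the assertion of Lemma \ref{beur}. \qed

\end{document}
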